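\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Sharp conditions for linear response]{Necessary and sufficient
conditions on additive noise for linear response}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which laws of additive noise on the $d$-dimensional torus produce
linear response for all maps of a given regularity whose stationary measure is
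unique. For $\alpha$-H\"older maps this happens if and only if the noise has a
density in the Sobolev space $W^{1-\alpha,1}$. For Lipschitz, continuous and
Borel maps the exact conditions are $L^1$, $BV$ and $W^{1,1}$. When the
condition fails, the response fails already for a translation of the map and a
trigonometric observable. For $BV$ noise and an arbitrary nonsingular map, we
obtain the response in the $L^1$ norm to bounded measurable perturbations of the
map and to changes of the noise. The positive results rest on an extension of
the theorem of Galatolo and Giulietti on Markov operators, in which mixing is
not assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The parameters of a model are seldom known exactly, and they often change. One
would then like to predict the effect of a small change on long time averages.
A system has \emph{linear response} when its stationary measure is
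differentiable with respect to the change, so that a first order prediction is
possible.

For deterministic dynamics this is a delicate property. It holds under uniform
hyperbolicity \cite{Ru} and fails in simple families of interval maps (see the
survey \cite{Ba}). Noise makes it more robust. Hairer and Majda \cite{HM} gave a
framework suited to stochastic differential equations, Zmarrou and Homburg
\cite{ZH} studied random diffeomorphisms, and Bahsoun, Ruziboev and Saussol
\cite{BRS} studied random expanding and intermittent maps. Some noises are too
weak for this purpose. There are random rotations with only H\"older response
\cite{G}, and Bernoulli convolutions can lack response for rough observables
\cite{Fu}.

Our starting point is the work of Galatolo and Giulietti \cite{GG}. They proved
a response theorem for perturbations of a mixing and regularizing Markov
operator. They applied it to interval maps with additive noise of bounded
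variation, under mild conditions on the map and on the perturbation. Later work
gave quadratic response \cite{GS}, optimal response for Lipschitz noise
densities \cite{AFG}, and response for nonautonomous systems under a Doeblin
condition \cite{GL}. For differentiable densities one can also differentiate the
transition kernel directly \cite{HH,Tr,Ni}. All of these are sufficient
conditions.

In this paper we ask how much regularity of the noise is really needed. The
answer is that \emph{the regularities of the map and of the noise must add up to
one derivative}. Theorem \ref{thm:main} gives a necessary and sufficient
condition, among all probability laws and in every dimension, for each of the
classes of Borel, continuous, H\"older and Lipschitz maps. We know of no earlier
characterization of this kind. It includes noises far rougher than those of
\cite{GG}: for a Lipschitz map, any density will do. It also shows that bounded
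variation is exactly the right hypothesis for nonsingular maps, and that the
further conditions placed on such maps in \cite{GG} can be dropped.

Most of the work is in the necessity. The observable is smooth, so the roughness
of the noise can only be detected through the dynamics, and the stationary
measure depends nonlinearly on the map. We construct arbitrarily small changes
of a map which multiply a part of its response by a fixed factor, and we
accumulate them at one point. For noise with a singular part we use a theorem of
De Philippis and Rindler \cite{DR}.

\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:main} contains the
statements and a comparison with earlier results. The theorem on Markov
operators is proved in Section \ref{sec:abstract}. Sections \ref{sec:suff} and
\ref{sec:nec} prove that the conditions on the noise are sufficient and
necessary. Section \ref{sec:examples} gives examples.

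\section{Main results}\label{sec:main}

\subsection{A general linear response result for Markov operators with a
compact power}

Let $L^1=L^1(X,m)$, where $m$ is a $\sigma$-finite measure. Let
$\|\cdot\|_w\le\|\cdot\|_1$ be a norm on $L^1$ for which the mass
$f\mapsto\int f\,dm$ is continuous, and let $B_w$ be the completion of $L^1$ in
this norm. Write $V\subset L^1$ and $V_w\subset B_w$ for the subspaces of zero
mass. A Markov operator is a positive operator on $L^1$ which preserves mass.

\begin{theorem}\label{thm:abstract}
For $\delta\in[0,\bar\delta)$ let $L_\delta$ be a Markov operator and $f_\delta$
a probability density fixed by $L_\delta$. Assume the following.
\begin{itemize}
\item[(R0)] If $\delta_n\to0$, then $(f_{\delta_n})$ has a subsequence
converging in $L^1$.
\item[(R1)] The only probability density fixed by $L_0$ is $f_0$.
\item[(R2)] $L_0$ extends to a bounded operator on $B_w$, and some power of
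$L_0$ is compact both on $L^1$ and on $B_w$.
\item[(R3)] $\|L_\delta-L_0\|_{L^1\to B_w}=O(\delta)$ as $\delta\to0$.
\end{itemize}
Then $\Id-L_0$ is invertible on $V_w$, $f_\delta\to f_0$ in $L^1$, and
\begin{equation}\label{eq:abstract}
\lim_{\delta\to0}\Big\|\frac{f_\delta-f_0}{\delta}
-(\Id-L_0)^{-1}\frac{L_\delta-L_0}{\delta}f_0\Big\|_w=0 .
\end{equation}
In particular, $(f_\delta-f_0)/\delta$ converges in $B_w$ if and only if
$(L_\delta-L_0)f_0/\delta$ has a limit $\dot Lf_0$ in $B_w$. The response is
then $(\Id-L_0)^{-1}\dot Lf_0$.
\end{theorem}

\begin{remark}
The hypotheses (LR0)--(LR3) of \cite[Theorem 3]{GG} imply (R0)--(R3). There the
$f_\delta$ are bounded in $BV[0,1]$, which gives (R0). The operator $L_0$ is
bounded from the weak space to $L^1$ and from $L^1$ to $BV$. This gives the
continuity of the mass, and (R2) with the power $L_0^2$. Mixing gives (R1), and
(R3) is one of the two bounds in (LR3). Theorem \ref{thm:abstract} dispenses
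with mixing, with the strong space and the second bound, and with regularization
from $B_w$ to $L^1$.
\end{remark}

\subsection{Application to systems with additive noise}

Let $\T^d=\R^d/\Z^d$, with Lebesgue measure $m$ and distance $|x-y|$. We
identify absolutely continuous measures with their densities. Given a Borel map
$T:\T^d\to\T^d$ and a probability measure $\rho$, consider the process
\[
x_{n+1}=T(x_n)+\Omega_n ,
\]
where the $\Omega_n$ are independent with law $\rho$. Its transfer operator is
\[
L_{\rho,T}\,\mu=\rho*T_*\mu ,
\]
and a \emph{stationary measure} is a probability measure fixed by this operator.
The map $T$ is \emph{nonsingular} if $T_*m\ll m$.

We put $W^{0,1}=L^1$, and $W^{1,1}$ and $BV$ have their usual meaning. For
$0<s<1$ the space $W^{s,1}$ is defined by the norm
\[
\|\rho\|_{W^{s,1}}=\|\rho\|_1+
\int_{\R^d}\frac{\|\rho(\cdot-z)-\rho\|_1}{|z|^{d+s}}\,dz .
\]

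\begin{definition}\label{def:guarantee}
The law $\rho$ \emph{guarantees linear response} for a class $\mathcal C$ of
maps if the following holds. Suppose that $T\in\mathcal C$, $e\in\R^d$, and
$L_{\rho,T+\delta e}$ has exactly one stationary measure $\mu_\delta$ for each
small $\delta\ge0$. Then, for every trigonometric polynomial $\varphi$,
\begin{equation}\label{eq:Phi}
\Phi_T(\delta)=\int\varphi\,d\mu_\delta
\end{equation}
has a finite right derivative at $\delta=0$.
\end{definition}

\begin{theorem}\label{thm:main}
A probability measure $\rho$ on $\T^d$ guarantees linear response for a class in
the left column if and only if it has a density in the corresponding space.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
maps & density of the noise\\ \hline
Borel & $W^{1,1}$\\
continuous & $BV$\\
$\alpha$-H\"older, $0<\alpha<1$ & $W^{1-\alpha,1}$\\
Lipschitz & $L^1$
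\end{tabular}
\end{center}
Moreover, a probability density guarantees linear response for nonsingular Borel
maps if and only if it belongs to $BV$.
\end{theorem}

Definition \ref{def:guarantee} asks very little, which makes the necessity
stronger. The sufficiency holds in a much stronger form, which we now state.

For $0<\alpha\le1$ let $\|u\|_{H_\alpha}$ be the larger of $\|u\|_\infty$ and
the $\alpha$-H\"older constant of $u$. Let $H_0$ be the space of bounded Borel
functions with the supremum norm, and call every Borel map $0$-H\"older. Put
\[
\|\mu\|_{K_\alpha}=\sup\Big\{\int u\,d\mu:\ \|u\|_{H_\alpha}\le1\Big\},
\]
and let $K_\alpha$ be the completion of $L^1$ in this norm. Thus $K_0=L^1$, and
$K_1$ carries the Wasserstein--Kantorovich norm. The translations
$\theta_yf=f(\cdot-y)$ form a strongly continuous group of isometries of
$K_\alpha$. By mollification, the elements of $K_\alpha$ are determined by their
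action on smooth functions, so we regard them as distributions. For $\alpha>0$
they include all finite measures.

We perturb the map and the noise together. Let $\rho$ be a density, let
$L_0=L_{\rho,T}$, and for $\delta>0$ let $L_\delta=L_{\rho_\delta,T_\delta}$,
where
\begin{itemize}
\item[(P1)] $T_\delta=T+\delta S_\delta$, the maps $S_\delta:\T^d\to\R^d$ are
Borel and uniformly bounded, and $S_\delta\to S$ in $L^1$;
\item[(P2)] the $\rho_\delta$ are probability densities and $\rho_\delta\to\rho$
in $L^1$.
\end{itemize}
Write $\sigma_\delta=(\rho_\delta-\rho)/\delta$. When $\sigma_\delta$ tends to a
distribution $\dot\rho$, put
\begin{equation}\label{eq:Ldot}
\dot Lf=\dot\rho*T_*f-\dv\big(\rho*T_*(Sf)\big).
\end{equation}

\begin{theorem}\label{thm:suff}
Assume (P1) and (P2), and suppose that $L_0$ has only one stationary measure
$f_0$. Let $f_\delta$ be any stationary measure of $L_\delta$. Then
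\begin{equation}\label{eq:response}
\lim_{\delta\to0}\frac{f_\delta-f_0}{\delta}=(\Id-L_0)^{-1}\dot Lf_0
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] For some $\alpha\in[0,1]$, $T$ is $\alpha$-H\"older,
$\rho\in W^{1-\alpha,1}$, and $\sigma_\delta\to\dot\rho$ in $K_\alpha$. The
limit holds in the norm of $K_\alpha$.
\item[(b)] $T$ is nonsingular, $\rho$ and the $\rho_\delta$ are uniformly
bounded in $BV$, and $\sigma_\delta$ is bounded in $L^1$ and converges
weakly$^*$ to a measure $\dot\rho$. The limit holds in the norm of $L^1$.
\item[(c)] $T$ is continuous and the noise is as in (b). The limit holds in the
weak$^*$ topology of measures.
\end{itemize}
The inverse is taken on the elements of zero mass of $K_\alpha$, of $L^1$, and
of the space of finite measures, respectively.
\end{theorem}

\begin{theorem}\label{thm:nec}
In each of the following cases there are a map $T$, a unit vector $e$ and a
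trigonometric polynomial $\varphi$ such that $L_{\rho,T+\delta e}$ has exactly
one stationary measure for each small $\delta\ge0$, and $\Phi_T$ has no finite
right derivative at $0$.
\begin{itemize}
\item[(a)] $\rho$ is a density, and either $0<\alpha<1$ and
$\rho\notin W^{1-\alpha,1}$, or $\alpha=0$ and $\rho\notin BV$. Here $T$ is
continuous, $\alpha$-H\"older, nonsingular, and $C^\infty$ outside one point,
and
\[
\limsup_{\delta\to0^+}\frac{\Phi_T(\delta)-\Phi_T(0)}{\delta}=+\infty .
\]
\item[(b)] $\rho\in BV\setminus W^{1,1}$. Here $T$ is Borel and takes two
values.
\item[(c)] $\rho$ is not absolutely continuous. Here $T$ is Lipschitz.
\end{itemize}
\end{theorem}

Theorem \ref{thm:main} follows from Theorem \ref{thm:nec} and from Theorem
\ref{thm:suff} with $\rho_\delta=\rho$ and $S_\delta=e$. The counterexamples
converge to equilibrium exponentially fast, uniformly in $\delta$, so they owe
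nothing to slow mixing.

\begin{remark}\label{rem:interval}
Theorem \ref{thm:suff} covers the interval with reflecting boundaries used in
\cite{GG}. Let $\pi:\R/2\Z\to[0,1]$ be the folding map and
$T:[0,1]\to[0,1]$. The reflected operator is $L\mu=\pi_*(\rho*T_*\mu)$. The
operator $\tilde L=L_{\rho,T\circ\pi}$ on the circle satisfies
$\pi_*\tilde L=L\pi_*$, and $\pi_*$ is a bijection between the stationary
measures, with inverse $\mu\mapsto\rho*T_*\mu$. The map $T\circ\pi$ is H\"older,
continuous or nonsingular whenever $T$ is. Since $\pi_*$ is continuous in all
the topologies above, \eqref{eq:response} holds on the interval, with $\pi_*$
applied to the right side of \eqref{eq:Ldot}. We prove the necessity statements
on the torus only.
\end{remark}

\begin{remark}
We compare these statements with the closest earlier ones. In
\cite[Section 2.2]{GG} the dimension is one, the noise is in $BV$ and the system
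is mixing. The perturbations of the map are $(\Id+\delta\tilde S)\circ T$ with
$\tilde S$ Lipschitz, and the transfer operator of $T$ must be bounded from $BV$
to $BV(\supp\tilde S)$. When $\dot\rho$ is only a measure, $T$ must be
Lipschitz and the response is obtained in $K_1$. Theorem \ref{thm:suff}(b)
needs neither mixing nor these conditions on $T$ and $\tilde S$, and it gives
convergence in $L^1$ for both kinds of perturbation, in every dimension.

Theorem \ref{thm:abstract} uses the same resolvent identity as
\cite{HM,GG,GS,AFG}, combined with the Fredholm alternative. The abstract
theorem of \cite{GS} also applies to deterministic maps, which ours does not. It
keeps convergence to equilibrium and two bounds in mixed norms. The theorem of
\cite{AFG} uses compactness, together with mixing and an $O(\delta)$ bound in
the operator norm of $L^2$. Finally, the case $\alpha=0$ of Theorem
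\ref{thm:suff}(a) is essentially the classical differentiation of the kernel
\cite{HH,Ni}. For the first row of the table, our contribution is the necessity.
\end{remark}

\section{Proof of Theorem \ref{thm:abstract}}\label{sec:abstract}

We use the standard fact that $\Id-L$ is a Fredholm operator of index zero when
$L$ is bounded and has a compact power. By (R2), this applies to $L_0$ on the
closed invariant subspaces $V$ and $V_w$.

\begin{lemma}\label{lem:inverse}
Under (R1) and (R2), $\Id-L_0$ is invertible on $V$ and on $V_w$.
\end{lemma}

\begin{proof}
Let $g\in V$ be fixed by $L_0$. Then $|g|\le L_0|g|$ and both sides have the
same integral, so $|g|$ is fixed. Hence $g^+$ and $g^-$ are fixed. By (R1) they
are multiples of $f_0$, and they have equal mass, so $g=0$. Thus $\Id-L_0$ is
injective on $V$, and therefore invertible.

The space $V$ is dense in $V_w$: if $g_n\in L^1$ tends to $g\in V_w$, so does
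$g_n-(\int g_n\,dm)f_0$. The range of $\Id-L_0$ on $V_w$ is closed and contains
$V$, so it equals $V_w$. Since the index is zero, the operator is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
The fixed point equations and Lemma \ref{lem:inverse} give
\[
f_\delta-f_0=(\Id-L_0)^{-1}(L_\delta-L_0)f_\delta .
\]
By (R3), $\|f_\delta-f_0\|_w=O(\delta)$. So $f_0$ is the only possible limit
point of $f_\delta$ in $L^1$, and (R0) gives $\|f_\delta-f_0\|_1\to0$. The
expression inside the norm in \eqref{eq:abstract} equals
$\delta^{-1}(\Id-L_0)^{-1}(L_\delta-L_0)(f_\delta-f_0)$. By (R3) its norm is
$O(\|f_\delta-f_0\|_1)$.
\end{proof}

\section{Systems with additive noise and proof of Theorem \ref{thm:suff}}
\label{sec:suff}

\subsection{Regularization by the noise}

The operator dual to convolution with $\rho$ is
\[
Nu(y)=\int u(y+w)\,d\rho(w).
\]
For $\rho\in L^1$, not necessarily positive, and $0\le\alpha\le1$, put
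\[
\Lambda_\alpha(\rho)=\sup\Big\{\Big|\int\rho\,\nabla u\,dm\Big|:\
u\in C^\infty,\ \|u\|_{H_\alpha}\le1\Big\}.
\]
The next lemma is a form of the classical duality of Besov spaces.

\begin{lemma}\label{lem:duality}
We have $\Lambda_\alpha(\rho)\le C\|\rho\|_{W^{1-\alpha,1}}$ and
\begin{equation}\label{eq:translate}
\|\theta_y\rho-\theta_z\rho\|_{K_\alpha}\le\Lambda_\alpha(\rho)\,|y-z| .
\end{equation}
If $\Lambda_\alpha(\rho)<\infty$, then $\rho\in W^{1-\alpha,1}$ when
$0<\alpha<1$, and $\rho\in BV$ when $\alpha=0$.
\end{lemma}

\begin{proof}
For smooth $u$, translation invariance gives
$\|\nabla Nu\|_\infty\le\Lambda_\alpha(\rho)\|u\|_{H_\alpha}$. By mollification,
the $K_\alpha$ norm of an integrable function can be computed with smooth $u$.
This proves \eqref{eq:translate}. For $\alpha=0$ and $\alpha=1$ the other claims
follow from the definitions.

Let $0<\alpha<1$, and let $(\Delta_j)_{j\ge0}$ be a Littlewood--Paley
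decomposition with real even kernels. The $\Delta_j$ are uniformly bounded on
$L^\infty$, and $\Delta_j\Delta_k=0$ for $|j-k|>1$. We use the equivalences
\[
\|\rho\|_{W^{1-\alpha,1}}\asymp\sum_j2^{j(1-\alpha)}\|\Delta_j\rho\|_1,
\qquad
\|u\|_{H_\alpha}\asymp\sup_j2^{j\alpha}\|\Delta_ju\|_\infty ,
\]
and Bernstein's inequalities
$\|\nabla\Delta_j\rho\|_1\asymp2^j\|\Delta_j\rho\|_1$ for $j\ge1$, the upper
bound being valid also for $j=0$ (see \cite[Chapter 2]{BCD} and, for the torus,
\cite[Chapter 3]{ST}). They give
\[
\Big|\int\rho\,\nabla u\,dm\Big|
\le\sum_{|j-k|\le1}\|\nabla\Delta_j\rho\|_1\|\Delta_ku\|_\infty
\le C\|\rho\|_{W^{1-\alpha,1}}\|u\|_{H_\alpha}.
\]
Conversely, the smooth functions
$u_J=\sum_{j\le J}2^{-j\alpha}\Delta_j\operatorname{sgn}(\partial_i\Delta_j\rho)$
are bounded in $H_\alpha$ uniformly in $J$, and
\[
-\int\rho\,\partial_iu_J\,dm
=\sum_{j\le J}2^{-j\alpha}\|\partial_i\Delta_j\rho\|_1 .
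\]
Sum over $i$ and let $J\to\infty$.
\end{proof}

Recall that trigonometric polynomials are dense in $W^{s,1}$ for $0\le s\le1$.

\begin{lemma}\label{lem:compact}
Under (P1) and (P2), each $L_\delta$ is compact on $L^1$ and has a stationary
measure. All stationary measures are densities, and (R0) holds. If $T$ is
$\alpha$-H\"older and $\rho\in W^{1-\alpha,1}$, then $L_0$ is also compact on
$K_\alpha$.
\end{lemma}

\begin{proof}
Convolution with an integrable function is compact from finite measures to
$L^1$, since it is a norm limit of convolutions with trigonometric polynomials.
So $L_\delta$ is compact and takes values in $L^1$. A limit point of the
averages $n^{-1}\sum_{k=1}^nL_\delta^k1$ is stationary. If $f_\delta$ is
stationary and $\nu_\delta=(T_\delta)_*f_\delta$, then
$\|f_\delta-\rho*\nu_\delta\|_1\le\|\rho_\delta-\rho\|_1\to0$. The densities
$\rho*\nu_\delta$ lie in a compact subset of $L^1$, which proves (R0).

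By \eqref{eq:translate}, $\Lip(Nu)\le\Lambda_\alpha(\rho)\|u\|_{H_\alpha}$. If
$T$ is $\alpha$-H\"older, it follows that
$\|(Nu)\circ T\|_{H_\alpha}\le C_T\|\rho\|_{W^{1-\alpha,1}}\|u\|_{H_\alpha}$.
By duality,
\[
\|L_{\rho,T}\|_{K_\alpha\to K_\alpha}\le C_T\|\rho\|_{W^{1-\alpha,1}} .
\]
This holds for signed $\rho$ too. The operator $L_{\rho,T}$ is linear in $\rho$
and has finite rank when $\rho$ is a trigonometric polynomial. By density it is
compact for every $\rho\in W^{1-\alpha,1}$.
\end{proof}

\subsection{Perturbing the map and the noise}

\begin{lemma}\label{lem:derivative}
Assume (P1) and (P2), with $T$ any Borel map. If $\rho\in W^{1-\alpha,1}$ and
$\sigma_\delta\to\dot\rho$ in $K_\alpha$, then (R3) holds with $B_w=K_\alpha$,
and $(L_\delta-L_0)f/\delta\to\dot Lf$ in $K_\alpha$ for every $f\in L^1$.
\end{lemma}

\begin{proof}
If $v_\delta\to v$ in $\R^d$, then
$(\theta_{\delta v_\delta}\rho-\rho)/\delta\to-v\cdot\nabla\rho$ in $K_\alpha$.
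This is clear for trigonometric polynomials, and it extends to
$W^{1-\alpha,1}$ by Lemma \ref{lem:duality}. Now write, as a Bochner integral,
\begin{equation}\label{eq:bochner}
\frac{L_\delta-L_0}{\delta}f=\int f(x)\Big[\theta_{T_\delta x}\sigma_\delta
+\theta_{Tx}\frac{\theta_{\delta S_\delta(x)}\rho-\rho}{\delta}\Big]\,dm(x).
\end{equation}
The bracket has $K_\alpha$ norm at most
$\|\sigma_\delta\|_{K_\alpha}+\Lambda_\alpha(\rho)\|S_\delta\|_\infty$, which
gives (R3). Every sequence $\delta\to0$ has a subsequence along which
$S_\delta\to S$ almost everywhere. Along it, the bracket tends to
$\theta_{Tx}(\dot\rho-S(x)\cdot\nabla\rho)$ for almost every $x$. Dominated
convergence gives the limit \eqref{eq:Ldot}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:suff}]
Case (a) follows from Lemmas \ref{lem:compact} and \ref{lem:derivative} and
Theorem \ref{thm:abstract} with $B_w=K_\alpha$.

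In cases (b) and (c) take $B_w=L^1$. Let $M$ bound the variations, so that
$\|\theta_y\rho_\delta-\theta_z\rho_\delta\|_1\le M|y-z|$, and likewise for
$\rho$. Formula \eqref{eq:bochner} gives (R3), so \eqref{eq:abstract} holds in
$L^1$. Put $\xi_\delta=(L_\delta-L_0)f_0/\delta$. By the Arzel\`a--Ascoli
theorem, $\sigma_\delta\to\dot\rho$ in $K_1$. Lemma \ref{lem:derivative} with
$\alpha=1$ then shows that $\xi_\delta\to\dot Lf_0$ as distributions.

For (b) it remains to show that $\xi_\delta$ is Cauchy in $L^1$. Given
$\eps>0$, choose a finite Borel partition $(U_i)$ and $S'=\sum_iv_i1_{U_i}$ with
$|S-S'|\le\eps$ almost everywhere. Let $\xi'_\delta$ be defined like
$\xi_\delta$, with $S'$ in place of $S_\delta$. Then
\[
\limsup_{\delta\to0}\|\xi_\delta-\xi'_\delta\|_1
\le M\limsup_{\delta\to0}\int|S_\delta-S'|f_0\,dm\le M\eps ,
\]
and
\[
\xi'_\delta=\sum_i\frac{\theta_{\delta v_i}\rho_\delta-\rho}{\delta}
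*T_*(1_{U_i}f_0).
\]
In each term the first factor is bounded in $L^1$ and converges weakly$^*$ to
$\dot\rho-v_i\cdot\nabla\rho$. Its convolution with a trigonometric polynomial
therefore converges in $L^1$, and by density so does its convolution with any
integrable function. The second factor is integrable because $T$ is nonsingular.
So $\xi'_\delta$ converges in $L^1$. Since $\eps$ is arbitrary, $\xi_\delta$ is
Cauchy.

For (c), \eqref{eq:abstract} shows that $g_\delta=(f_\delta-f_0)/\delta$ is
bounded in $L^1$ and that $\|(\Id-L_0)g_\delta-\xi_\delta\|_1\to0$. Since $T$ is
continuous, $L_0$ is weakly$^*$ continuous. Hence every weak$^*$ limit point $g$
of $g_\delta$ has zero mass and solves $(\Id-L_0)g=\dot Lf_0$. The difference of
two such solutions is fixed by $L_0$, so it lies in $V$, and it vanishes by
Lemma \ref{lem:inverse}. Thus $g_\delta$ converges to the unique solution.
\end{proof}

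\section{Rough noise and proof of Theorem \ref{thm:nec}}\label{sec:nec}

The maps in this section are small functions $\T^d\to\R^d$, composed with the
projection to $\T^d$. Balls are closed. Note that if the distribution
$\partial_e\rho$ is not zero, there is a real trigonometric polynomial $\varphi$
with
\begin{equation}\label{eq:observable}
\partial_eN\varphi(0)=\int\partial_e\varphi\,d\rho=1 .
\end{equation}
By a \emph{cutoff $\chi_t$ at $w$} we mean a smooth function with values in
$[0,1]$, equal to $1$ on $B(w,t)$, supported in $B(w,2t)$, and satisfying
$|\nabla\chi_t|\le2/t$.

When $\rho$ is a density, put
$\omega(t)=\sup_{|y|\le t}\|\theta_y\rho-\rho\|_1$ and fix $a\in(0,1/8)$ with
$\omega(2a)\le1/2$. If $\|T\|_\infty\le2a$ and $g\in V$, then
\[
\|L_{\rho,T}\,g\|_1=\Big\|\int g(x)(\theta_{Tx}\rho-\rho)\,dm(x)\Big\|_1
\le\tfrac12\|g\|_1 .
\]
So there is exactly one stationary measure $f_T$. For two such maps we have
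$f_T-f_{T'}=L_{\rho,T}(f_T-f_{T'})+(L_{\rho,T}-L_{\rho,T'})f_{T'}$, and hence
\begin{equation}\label{eq:stability}
\|f_T-f_{T'}\|_1\le2\,\omega(\|T-T'\|_\infty).
\end{equation}

\subsection{H\"older and continuous maps}

Let $\rho$ and $\alpha\in[0,1)$ be as in Theorem \ref{thm:nec}(a). By Lemma
\ref{lem:duality}, $\Lambda_\alpha(\rho)=\infty$. So there are small bumps $h$
for which $\nabla Nh$ is not small. We also need to control $N$ on nonlinear
functions of a bump. We obtain this by taking almost extremal bumps in a class
which is closed under composition.

\begin{lemma}\label{lem:bumps}
There are a point $w_*\in\supp\rho$, a unit vector $e$ and functions
$h_k\in C^\infty(\T^d)$ with the following properties.
\begin{itemize}
\item[(i)] $\|h_k\|_{H_\alpha}\to0$, each $h_k$ vanishes near $w_*$, and every
neighbourhood of $w_*$ contains $\supp h_k$ for large $k$.
\item[(ii)] $\nabla Nh_k(0)\to e$.
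\item[(iii)] For every $G\in C^1(\R)$,
\[
\|\nabla N(G\circ h_k)\|_\infty\le2\sup\{|G'(s)|:\ |s|\le\|h_k\|_\infty\}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By affine extension, scaling and approximation, it is enough to prove (iii) with
right side $2$ for smooth $G$ with $G(0)=0$ and $|G'|\le1$ on $\R$. Below, $G$
denotes any such function.

Let $\mathcal H(r,\lambda)$ be the set of smooth $h$ with support of diameter at
most $r$, with $\|h\|_{H_\alpha}\le1$ and $\|\nabla h\|_\infty\le\lambda$. This
set is invariant under translations and under $h\mapsto G\circ h$. Put
\[
M(r,\lambda)=\sup_{h\in\mathcal H(r,\lambda)}|\nabla Nh(0)|
=\sup_{h\in\mathcal H(r,\lambda)}\|\nabla Nh\|_\infty\le\lambda .
\]
For every $r>0$ we have $\sup_\lambda M(r,\lambda)=\infty$, since otherwise a
finite smooth partition of unity would give $\Lambda_\alpha(\rho)<\infty$.
Choose $\lambda_k$ with $M_k:=M(1/k,\lambda_k)\ge2k^2$. Choose
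$h\in\mathcal H(1/k,\lambda_k)$ with $|\nabla Nh(0)|\ge\frac23M_k$, and put
$u_k=h/|\nabla Nh(0)|$. The two invariances give
\begin{equation}\label{eq:uk}
\|u_k\|_{H_\alpha}\le k^{-2},\qquad|\nabla Nu_k(0)|=1,\qquad
\|\nabla N(G\circ u_k)\|_\infty\le\tfrac32 .
\end{equation}
Along a subsequence, the supports shrink to a point $w_*$ and $\nabla Nu_k(0)$
tends to a unit vector $e$. Each support meets $\supp\rho$, so
$w_*\in\supp\rho$.

If $w_*\notin\supp u_k$, take $h_k=u_k$. Otherwise
$\supp u_k\subset B(w_*,1/k)$, and we modify $u_k$ with cutoffs at $w_*$. Let
$c_k=u_k(w_*)$ and $v_k=u_k-c_k\chi_{1/k}$, so that $v_k(w_*)=0$. The correction
$c_k\chi_{1/k}$ is $O(1/k)$ in $C^1$. Since $\chi_{1/k}=1$ on $\supp u_k$,
\[
G\circ v_k=\big[G(u_k-c_k)-G(-c_k)\big]+G(-c_k\chi_{1/k}).
\]
By \eqref{eq:uk}, $\|\nabla N(G\circ v_k)\|_\infty\le\frac32+\frac2k$.

Now fix $k$, let $\ell=\|\nabla v_k\|_\infty$, and put $h_k=(1-\chi_t)v_k$. We
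have $\|\chi_tv_k\|_\infty\le2t\ell$ and $\|\nabla(\chi_tv_k)\|_\infty\le5\ell$.
As $\alpha<1$, it follows that $\|h_k-v_k\|_{H_\alpha}\to0$ when $t\to0$. The
gradient of $G\circ h_k-G\circ v_k$ is bounded by $7\ell$ and supported in
$B(w_*,2t)$. Hence
\[
\|\nabla N(G\circ h_k-G\circ v_k)\|_\infty\le7\ell\sup_y\rho(B(y,2t)),
\]
which tends to $0$ with $t$. Choose $t<1/k$ so that both errors are below $1/k$,
and discard finitely many $k$.
\end{proof}

Fix $w_*$, $e$ and $h_k$. By (ii), $\partial_e\rho\ne0$, so we can fix $\varphi$
satisfying \eqref{eq:observable}. We next compute the response of a smooth map.
Let $Y$ be $C^1(\T^d)$ modulo constants, with norm $\|g\|_Y=\|\nabla g\|_\infty$,
and write $\osc g=\sup g-\inf g$. Split $\rho$ into a smooth function and a
remainder of $L^1$ norm at most $\eps$. This gives, for every $\eps>0$,
\begin{equation}\label{eq:interp}
\|Nv\|_Y\le\eps\|\nabla v\|_\infty+C_\eps\|v\|_\infty\qquad(v\in C^1).
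\end{equation}
Let $\mathcal S$ be the set of smooth $T$ with $\|T\|_\infty<a$. For
$T\in\mathcal S$ define $A_Tg=N(g\circ T)$.

\begin{lemma}\label{lem:poisson}
For $T\in\mathcal S$ the operator $\Id-A_T$ is invertible on $Y$. The function
$g_T=(\Id-A_T)^{-1}N\varphi\in Y$ depends continuously on $T$ in the $C^1$
topology. The right derivative of $\Phi_T$ at $0$ is
\[
R(T)=\int(\partial_eg_T)(Tx)\,f_T(x)\,dm(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:interp} and the Arzel\`a--Ascoli theorem, $A_T$ is compact on $Y$.
Suppose that $g=N(g\circ T)+c$ for a constant $c$. Then $u=g\circ T$ satisfies
$u=(Nu)\circ T+c$, so $\osc u\le\omega(2a)\osc u$. Hence $u$ is constant, and so
is $g$. Thus $\Id-A_T$ is injective, and therefore invertible. Applying
\eqref{eq:interp} to $v=g\circ T'-g\circ T$ shows that $A_{T'}\to A_T$ in
operator norm when $T'\to T$ in $C^1$. This proves the continuity.

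We have $N\varphi=c+g_T-N(g_T\circ T)$ for a constant $c$. Integrate this
identity against $\nu=(T+\delta e)_*f_{T+\delta e}$. Since
$\rho*\nu=f_{T+\delta e}$, we get
\[
\Phi_T(\delta)=c+\int\big[g_T(Tx+\delta e)-g_T(Tx)\big]f_{T+\delta e}(x)\,dm(x).
\]
In particular $c=\Phi_T(0)$. Divide by $\delta$ and use \eqref{eq:stability}.
\end{proof}

Put $b(T)=\partial_eg_T(0)$. A set on which $T=0$ contributes $b(T)$ times its
stationary mass to $R(T)$. The key step is that one bump increases $b$ by a
factor which does not depend on $T$.

\begin{lemma}\label{lem:gain}
Let $T\in\mathcal S$ vanish near $w_*$, and suppose $b(T)>0$. Put
$T_k=T+\frac1{10}h_ke$. Then $\osc(g_{T_k}-g_T)\to0$, and for large $k$
\[
b(T_k)\ge1.04\,b(T),\qquad\|g_{T_k}\|_Y\le2\|g_T\|_Y .
\]
\end{lemma}

\begin{proof}
For large $k$ we have $T_k\in\mathcal S$, and $T=0$ on $\supp h_k$. Hence
\[
A_{T_k}=A_T+E_k,\qquad E_kg=N\big(g(\tfrac1{10}h_ke)-g(0)\big).
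\]
By Lemma \ref{lem:bumps}(iii) and the mean value theorem,
\begin{equation}\label{eq:Ek}
\|E_kg\|_Y\le\tfrac15\|g\|_Y,\qquad
\|E_kg\|_\infty\le\|h_k\|_\infty\|g\|_Y .
\end{equation}
Applying \eqref{eq:interp} to $v=(E_kg)\circ T$ gives
$\|A_TE_k\|_{Y\to Y}\to0$. Now
\[
\Id-A_{T_k}=(\Id-A_T)(\Id-E_k)-A_TE_k ,
\]
and the inverse of $(\Id-A_T)(\Id-E_k)$ is bounded uniformly in $k$. Therefore,
with errors measured in $Y$,
\begin{equation}\label{eq:gTk}
g_{T_k}=(\Id-E_k)^{-1}g_T+o(1)=g_T+E_k(\Id-E_k)^{-1}g_T+o(1).
\end{equation}
Together with \eqref{eq:Ek}, this gives $\osc(g_{T_k}-g_T)\to0$ and
$\limsup\|g_{T_k}\|_Y\le\frac54\|g_T\|_Y$.

Apply Lemma \ref{lem:bumps}(iii) to $G(s)=g_T(se/10)-g_T(0)-b(T)s/10$. Since
$G'(0)=0$, we obtain $E_kg_T=\frac1{10}b(T)Nh_k+o(1)$. So \eqref{eq:gTk} becomes
\[
g_{T_k}=g_T+\tfrac1{10}b(T)(\Id-E_k)^{-1}Nh_k+o(1).
\]
Here $\|(\Id-E_k)^{-1}-\Id\|\le\frac14$, $\|Nh_k\|_Y\le2$ and
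$\partial_eNh_k(0)\to1$. Hence
\[
\liminf_kb(T_k)\ge b(T)+\tfrac1{10}b(T)\big(1-\tfrac12\big)=1.05\,b(T).
\qedhere
\]
\end{proof}

To end with a nonsingular map, we must shrink the set $\{T=0\}$ as we go.

\begin{lemma}\label{lem:jacobian}
For every open $O\subset\T^d$ there is a smooth $Z:\T^d\to\R^d$, vanishing
outside $O$, with the following property. If $T$ is smooth, then for almost
every $s\in\R$ the Jacobian determinant of $T+sZ$ is nonzero almost everywhere
in $O$.
\end{lemma}

\begin{proof}
The map $x\mapsto x\exp(-1/(1-|x|^2))$ has nonzero Jacobian almost everywhere in
the unit ball, and extends smoothly by zero. Cover $O$, up to a null set, by
countably many disjoint balls contained in $O$. Place a rescaled copy of this
map on each, with nonzero coefficients so small that the sum $Z$ is smooth. For
almost every $x\in O$, the polynomial $s\mapsto\det(DT(x)+sDZ(x))$ has leading
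coefficient $\det DZ(x)\ne0$. Apply Fubini's theorem.
\end{proof}

Call $(T,B)$ \emph{admissible} if $T\in\mathcal S$, $B$ is a ball centred at
$w_*$, and
\[
T=0\text{ on }B,\qquad\det DT\ne0\text{ a.e.\ outside }B,\qquad
\int_Bf_T\,dm>0,\qquad b(T)>0 .
\]
Admissible pairs exist. Indeed, for $T=0$ we have $f_T=\rho$ and $g_T=N\varphi$,
so the last two conditions hold for any $B$. They persist under perturbations
which are small in $C^1$. So we can take $T=sZ$, where $Z$ is given by Lemma
\ref{lem:jacobian} for the complement of a small ball $B$.

\begin{lemma}\label{lem:amplify}
Let $(T,B)$ be admissible, and let $\eps,R_*>0$. There is an admissible pair
$(T',B')$ such that $B'$ has at most half the radius of $B$, $T'=T$ outside $B$,
$\|T'-T\|_{H_\alpha}<\eps$, and $R(T')>R_*$.
\end{lemma}

\begin{proof}
Let $p=\int_Bf_T\,dm$, and fix $J$ with $1.04^Jp\,b(T)-\|g_T\|_Y>R_*$. The maps
produced by Lemma \ref{lem:gain} again vanish near $w_*$, so we can apply that
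lemma $J$ times in succession. Taking the indices large enough, we obtain for
each $n$ a map $T^{(n)}\in\mathcal S$ which vanishes near $w_*$ and equals $T$
outside $B(w_*,1/n)$, and for which $g_n=g_{T^{(n)}}$ satisfies
\begin{gather*}
\|T^{(n)}-T\|_{H_\alpha}\le1/n,\qquad\osc(g_n-g_T)\le1/n,\\
\|g_n\|_Y\le2^J\|g_T\|_Y,\qquad b(T^{(n)})\ge1.04^J\,b(T).
\end{gather*}
The functions $\partial_eg_n$ are uniformly bounded and tend to $\partial_eg_T$
as distributions, hence weakly$^*$ in $L^\infty$. By the inverse function
theorem, $\tau=T_*(1_{B^c}f_T)$ is absolutely continuous. Using
\eqref{eq:stability} and the uniform bound on $\partial_eg_n$, we get
\begin{align*}
R(T^{(n)})&=\int(\partial_eg_n)(Tx)f_T(x)\,dm(x)+o(1)\\
&=p\,b(T^{(n)})+\int\partial_eg_T\,d\tau+o(1).
\end{align*}
This exceeds $R_*$ for large $n$. Also, the mass which $f_{T^{(n)}}$ gives to
$B\setminus B(w_*,1/n)$ tends to $p$.

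Fix $\tilde T=T^{(n)}$, with $n$ so large that $1/n<\eps$,
$B(w_*,1/n)\subset B$, $R(\tilde T)>R_*$, and $f_{\tilde T}$ gives mass
$\tilde p>0$ to $\{\tilde T=0\}$. Choose a ball $B'$ centred at $w_*$, with at
most half the radius of $B$, on which $\tilde T=0$. Stationarity gives
$f_{\tilde T}\ge\tilde p\rho$. Since $w_*\in\supp\rho$, it follows that
$\int_{B'}f_{\tilde T}\,dm>0$.

Finally, take $T'=\tilde T+sZ$, with $Z$ and $s$ given by Lemma
\ref{lem:jacobian} for $O=(\operatorname{int}B)\setminus B'$. For small $s$, all
the strict inequalities persist, by Lemma \ref{lem:poisson} and
\eqref{eq:stability}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}(a)]
We use a gliding hump argument. Start with an admissible pair $(T_1,B_1)$ with
$R(T_1)>1$. Given an admissible pair $(T_n,B_n)$ with $R(T_n)>n$, choose
$0<\delta_n<a/n$ such that
\begin{equation}\label{eq:large}
\Phi_T(\delta_n)-\Phi_T(0)>n\delta_n
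\end{equation}
holds for $T=T_n$. By \eqref{eq:stability} there is $\eps_n>0$ such that every
$T$ with $\|T-T_n\|_\infty\le\eps_n$ satisfies $\|T\|_\infty<a$ and
\eqref{eq:large}. For $n>1$ we also require $\eps_n\le\eps_{n-1}/2$. Obtain
$(T_{n+1},B_{n+1})$ from Lemma \ref{lem:amplify} with $\eps=\eps_n/2$ and
$R_*=n+1$.

The maps $T_n$ converge in $H_\alpha$ to a continuous map $T$, and
$\|T-T_n\|_\infty\le\eps_n$. So \eqref{eq:large} holds for all $n$. Outside
$B_n$ we have $T=T_n$, and the balls $B_n$ shrink to $w_*$. Thus $T$ is smooth
outside $w_*$, with nonzero Jacobian almost everywhere. In particular it is
nonsingular.
\end{proof}

\subsection{Borel maps}

\begin{proof}[Proof of Theorem \ref{thm:nec}(b)]
Choose a coordinate vector $e$ with $\partial_e\rho\notin L^1$, and $\varphi$ as
in \eqref{eq:observable}. Put $\psi=N\varphi$. The sequence
$n(\theta_{e/n}\rho-\rho)$ is bounded in $L^1$ and has no weak limit in $L^1$.
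Since $L^1$ is weakly sequentially complete, its integrals over some Borel set
$U$ do not converge. So $F=N1_U$ is Lipschitz, and $\delta\mapsto F(\delta e)$
has no right derivative at $0$. Replacing $U$ by its complement if necessary, we
may assume $F(0)\le1/2$.

By Rademacher's theorem, and since $\psi$ is a nonconstant trigonometric
polynomial, there is $z$ with $|z|\le a$ such that $F$ is differentiable at $z$,
$F(z)<1$ and $\psi(z)\ne\psi(0)$. Let $T=z1_U$ and $p(\delta)=\mu_\delta(U)$.
Then
$\mu_\delta=(1-p(\delta))\theta_{\delta e}\rho+p(\delta)\theta_{z+\delta e}\rho$,
so
\begin{gather*}
\Phi_T(\delta)=\psi(\delta e)+p(\delta)\big[\psi(z+\delta e)-\psi(\delta e)\big],\\
(1-p(\delta))F(\delta e)=p(\delta)\big(1-F(z+\delta e)\big).
\end{gather*}
The second identity gives $p(0)<1$. If $\Phi_T$ had a finite right derivative at
$0$, then so would $p$, by the first identity. By the second, so would
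$F(\delta e)$, which is a contradiction.
\end{proof}

\subsection{Lipschitz maps}

Now let $\rho$ have a nonzero singular part. We use two published results.
\begin{itemize}
\item[(F1)] The Lipschitz-free space over any subset of $\R^n$ is weakly
sequentially complete \cite{CDW}.
\item[(F2)] Let $\mathbf M$ be a $d\times d$ matrix-valued measure on an open
subset of $\R^d$ whose divergence is a measure. Then $d\mathbf M/d|\mathbf M|$
has rank at most $d-1$ almost everywhere for the singular part of $|\mathbf M|$
\cite[Corollary 1.13]{DR}.
\end{itemize}
Up to an equivalent norm, the Lipschitz-free space $\mathcal F$ over $\T^d$ is
the subspace of zero mass of $K_1$. Its dual is the space of Lipschitz functions
modulo constants. Since $\T^d$ has a bi-Lipschitz embedding in $\R^{2d}$, (F1)
applies to $\mathcal F$.

Given a unit vector $e$ and a Lipschitz function $v$, put
\[
Q_\delta(v)=\frac{Nv(\delta e)-Nv(0)}{\delta},\qquad
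\gap(v)=\limsup_{\delta\to0^+}Q_\delta(v)-\liminf_{\delta\to0^+}Q_\delta(v).
\]
Then $\gap$ is a seminorm which vanishes on $C^1$. Let $B_t$ denote concentric
balls of radius $t$. If $v$ is constant outside $B_r$, then
\begin{equation}\label{eq:local}
|Nv(y)-Nv(z)|\le\Lip(v)\,|y-z|\,\rho(B_{r+|y-z|}-y).
\end{equation}
In particular $\gap(v)\le2\Lip(v)\rho(B_r)$.

The first step in the next proof is an averaged form of the converse of
Rademacher's theorem \cite{AM,DR}; see also \cite{ABM}.

\begin{lemma}\label{lem:singular}
There are a unit vector $e$ with $\partial_e\rho\ne0$ and a constant $c>0$ with
the following property. For every small $r$ there is a $1$-Lipschitz function
$h$, supported in a ball $B_r$ of radius $r$, such that
\[
\gap(h)\ge c\,\rho(B_r)>0 .
\]
If $\rho$ has an atom $w_0$, we can take $B_r$ centred at $w_0$ and $h(w_0)=0$.
\end{lemma}

\begin{proof}
Suppose that $\gap(v)=0$ for every Lipschitz $v$ and every coordinate vector
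$e_i$. Then $n(\theta_{e_i/n}\rho-\rho)$ is weakly Cauchy in $\mathcal F$, and
(F1) gives $\partial_i\rho\in\mathcal F$. The operator
$\dv:L^1(\T^d;\R^d)\to\mathcal F$ is onto, because its adjoint $-\nabla$ is
bounded below. So $\partial_i\rho=\dv F_i$ with $F_i\in L^1$. The matrix measure
with rows $\rho e_i-F_i$ has zero divergence. Its singular part is the identity
matrix times the singular part of $\rho$, which contradicts (F2). Hence there
are $e$ and a $1$-Lipschitz $v$ with $\gap(v)>0$. In particular
$\partial_e\rho\ne0$.

Take a smooth partition of unity $(\zeta_i)$ subordinate to balls $B(w_i,r)$,
with overlap at most $C_d$ and $|\nabla\zeta_i|\le C_d/r$. The functions
$v_i=\zeta_i\,(v-v(w_i))$ are $(1+C_d)$-Lipschitz, and $v-\sum_iv_i$ is smooth.
Therefore
\[
\gap(v)\le\sum_i\gap(v_i),\qquad\sum_i\rho(B(w_i,r))\le C_d .
\]
Balls of measure zero contribute nothing to the first sum. So some $i$ satisfies
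$\gap(v_i)\ge C_d^{-1}\gap(v)\,\rho(B(w_i,r))>0$. Take $h=v_i/(1+C_d)$.

If $w_0$ is an atom, use instead a cutoff at $w_0$ and the $1$-Lipschitz
function
\[
h(x)=\tfrac16\chi_{r/2}(x)\,|x-w_0|\sin\log|x-w_0| .
\]
The atom contributes $\frac16\rho(\{w_0\})\sin\log\delta$ to $Q_\delta(h)$.
Hence, for small $r$,
\[
\gap(h)\ge\tfrac13\rho(\{w_0\})-2\rho(B_r\setminus\{w_0\})\ge\tfrac14\rho(B_r).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}(c)]
Take $e$, $c$, $h$ and $B_r$ from Lemma \ref{lem:singular}, using a fixed atom
if there is one. Take $\varphi$ as in \eqref{eq:observable}, and put
$\psi=N\varphi$. Let $T=\kappa he$. The numbers $\kappa\in(0,1/2)$ and $r$ will
be chosen at the end, and $C$ will denote constants depending only on $\psi$.
Put
\[
\beta=\rho(B_r),\qquad\eta=\sup_y\rho(B(y,2r)),\qquad
A_\delta g=N\big(g\circ(T+\delta e)\big).
\]
Applying \eqref{eq:local} to nearby points gives
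$\Lip(A_\delta g)\le\kappa\eta\Lip(g)$.

A stationary measure $\mu_\delta$ exists because $T$ is continuous. The measure
$\nu_\delta=(T+\delta e)_*\mu_\delta$ satisfies $\mu_\delta=\rho*\nu_\delta$ and
$\int A_\delta g\,d\nu_\delta=\int g\,d\nu_\delta$. So
$A_\delta^ng\to\int g\,d\nu_\delta$ uniformly for Lipschitz $g$. This proves
uniqueness, and it gives $\Phi_T(\delta)=\lim_nA_\delta^n\psi$. Since
$\int A_\delta g\,d\nu_0=\int g(y+\delta e)\,d\nu_0(y)$, a telescoping sum yields
\begin{equation}\label{eq:series}
\frac{\Phi_T(\delta)-\Phi_T(0)}{\delta}=\sum_{n\ge0}\int
\frac{A_\delta^n\psi(y+\delta e)-A_\delta^n\psi(y)}{\delta}\,d\nu_0(y).
\end{equation}
Let $q=\nu_0(\T^d\setminus\{0\})$. We split the right side into four parts.
\begin{itemize}
\item The term $n=0$ converges as $\delta\to0$.
\item The terms $n\ge1$, integrated over $y\ne0$, have total size at most
$Cq\kappa\eta$.
\item By \eqref{eq:local}, the terms $n\ge2$ at $y=0$ have total size at most
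$C\kappa^2\rho(B_{r+\delta})$.
\item The term $n=1$ at $y=0$ is $(1-q)[\kappa Q_\delta(h)+Q_\delta(v_\delta)]$,
where $v_\delta=\psi((\kappa h+\delta)e)-\kappa h$. We have $|h|\le r$ and
$\partial_e\psi(0)=1$, so $\Lip(v_\delta)\le C\kappa(r+\delta)$. By
\eqref{eq:local},
$|Q_\delta(v_\delta)|\le C\kappa(r+\delta)\rho(B_{r+\delta})$.
\end{itemize}
As $\delta\to0$ we have $\rho(B_{r+\delta})\to\beta$. So the upper and lower
limits of \eqref{eq:series} differ by at least
\begin{equation}\label{eq:gap}
\kappa\beta\Big[(1-q)c-C\Big(\kappa+r+\frac{q\eta}{\beta}\Big)\Big].
\end{equation}

Fix $\kappa$ with $C\kappa<c/2$. We claim that $q$ and $q\eta/\beta$ tend to $0$
with $r$. From $\mu_0=\rho*\nu_0$ we get
\[
q\le\mu_0(h\ne0)\le\rho(h\ne0)+q\eta .
\]
By compactness, $\eta$ tends to $\max_w\rho(\{w\})$ as $r\to0$. If $\rho$ has no
atoms, then $\beta\le\eta\to0$ and eventually $q\le2\beta$, which proves the
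claim. If $\rho$ has the atom $w_0$ and is not a Dirac mass, then $\eta$ stays
away from $1$ and $\rho(h\ne0)\to0$. So $q\to0$, while
$\beta\ge\rho(\{w_0\})$. If $\rho$ is the Dirac mass at $w_0$, then $T(w_0)=0$
gives $\mu_0=\rho$ and $q=0$. In every case \eqref{eq:gap} is positive for small
$r$.
\end{proof}

\section{Examples of application}\label{sec:examples}

\subsection{Kicks with a random phase}

On the circle let $\Omega_n=r\cos\Theta_n$, where $0<r<1/2$ and $\Theta_n$ is
uniform in $[0,2\pi]$. The density is $\rho(w)=\pi^{-1}(r^2-w^2)^{-1/2}$ on
$(-r,r)$. It is unbounded, so it is not in $BV$. We have
$\|\theta_z\rho-\rho\|_1\asymp|z|^{1/2}$ for small $z$, so
$\rho\in W^{1-\alpha,1}$ exactly when $\alpha>1/2$. This noise therefore
guarantees linear response for $\alpha$-H\"older maps when $\alpha>1/2$. On the
other hand, there is a nonsingular $\frac12$-H\"older map, smooth outside one
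point, for which the average of a trigonometric polynomial is not even Lipschitz
in the translation parameter.

\subsection{A noisy cycle}

On the circle $[0,1)$ let
\[
T(x)=\begin{cases}
\frac34+\frac1{10}(x-\frac14),&0\le x<\frac12,\\[2pt]
\frac14+\frac1{10}(x-\frac34),&\frac12\le x<1,
\end{cases}
\]
with noise uniform in $[-\frac1{10},\frac1{10}]$. The process alternates between
the two halves of the circle, so it is not mixing. Every stationary density is
positive on $[0.7,0.8]$. If there were two, the positive and negative parts of
their difference would give mutually singular stationary densities, as in Lemma
\ref{lem:inverse}. So there is only one, and Theorem \ref{thm:suff}(b) gives
linear response in $L^1$.

\subsection{The Belousov--Zhabotinsky model and maps in dimension two}

The interval map of \cite[Section 5.3]{GG} is nonsingular. It has a critical
point and a cube root singularity. With uniform noise of either amplitude
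considered there, the system is mixing by the computer aided estimates of
\cite{GMN}. The response is proved in \cite{GG} for perturbations
$(\Id+\delta\tilde S)\circ T$ with $\tilde S$ vanishing near the critical value.
Theorem \ref{thm:suff}(b) and Remark \ref{rem:interval} give it in $L^1$ for all
perturbations (P1), including those which move the critical value. They also
give the response in $L^1$ to a change of the noise amplitude, although the map
is not Lipschitz.

In \cite[Theorem E]{PLN}, mixing is certified for ten systems on the
two-dimensional torus. They are given by nonsingular H\'enon and Lorenz type
maps with uniform noise on a square. By Theorem \ref{thm:suff}(b), each of them
has linear response in $L^1$ to perturbations (P1) of the map and to a change in
the side of the square.

\end{document}
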